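# The Strength of Tarski's Fixed Point Theorem in Univalent Foundations and Explicit Mathematics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much impredicativity is contained in the existence of least fixed points. De Jong and Escardó asked whether Tarski's least fixed point theorem and Pataraia's theorem have predicative proofs in univalent foundations, or instead imply resizing. We show that neither is the case, where the theorems are stated for posets that inject into a powerset. Our first main result is that Tarski's theorem proves the consistency of $\Pi^1_2$-comprehension with bar induction. Secondly, we construct a model of univalent foundations in which both theorems hold in every universe, while propositional resizing and $\Omega_{\neg\neg}$-resizing fail in every universe. Finally, we solve the uniform version of Feferman's 1982 problem on monotone inductive definitions, for classical logic and with unrestricted induction: explicit mathematics with a least fixed point operator proves exactly the same $\Pi^1_3$ sentences as $\Pi^1_2$-comprehension with bar induction.

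## 1 Introduction

We study the logical strength of least fixed points of monotone maps. De Jong and Escardó [10] proved that, in constructive univalent foundations, propositional resizing follows from Zorn's lemma, from Tarski's *greatest* fixed point theorem and from a lemma of Pataraia. They left open whether Tarski's *least* fixed point theorem and Pataraia's theorem are impredicative in the same way or can be proved predicatively. Ray [21] likewise asks for a proof that Tarski's theorem is predicatively unavailable. An older form of the question is due to Feferman [13], who asked for the strength of monotone inductive definitions over his explicit mathematics $\mathrm T_0$.

Some bound on the posets is needed, since the unrestricted statements are classically false. We consider posets that inject into the powerset of a small type. In the presence of resizing these are just the small posets.

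Our first main result (Theorem 3.12) is that Tarski's theorem proves the consistency of the classical theory $\Pi^1_2\text{-CA}+\mathrm{BI}$. Its instance for the powerset of $\mathbb N$ already proves the consistency of $\Pi^1_2\text{-CA}$. Both theories are far stronger than predicative univalent type theory, so there is no predicative proof.

Secondly, we show that this strength does not come from resizing (Theorem 4.5). We give a model that validates Pataraia's theorem, and hence Tarski's, in every universe, although no universe contains a nontrivial small dcpo.

Finally, we show that in explicit mathematics the lower bound is exact (Theorem 5.1). The classical theory $\mathrm T_0+\mathrm{UMID}$, in which least fixed points are given by an operator, has the same $\Pi^1_3$ theorems as $\Pi^1_2\text{-CA}+\mathrm{BI}$. Both directions are direct interpretations and use no ordinal analysis.

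**Related work.** Curi [8] and Ray [21] prove predicative versions of Tarski's theorem under additional hypotheses on the lattice and the map.

In explicit mathematics, Takahashi [25] built models of the non-uniform principle MID, whose strength was then studied in [14]. Rathjen [17, 18] considered the uniform principle $\mathrm{UMID}_{\mathbb N}$ for sets of numbers. He showed that, when inductive generation is *restricted*, it has the strength of $\Pi^1_2\text{-CA}_0$ or $\Pi^1_2\text{-CA}$, depending on the induction allowed on $\mathbb N$. Intuitionistic versions appear in [26, 20], and Theorem 3.12(i) is their type-theoretic counterpart. To our knowledge, the lower bounds with bar induction are new, as is the exact strength of unrestricted $\mathrm T_0+\mathrm{UMID}$. We claim no novelty for the upper bound in the special case of $\mathrm{UMID}_{\mathbb N}$.

Several of our methods have precedents.

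- The reduction of non-monotone to monotone induction goes back to Harrington and Kechris [15]. Our proof uses the idea of Davis [9] that a gap in a chain gives a monotone map without fixed points.
- Our forcing is of the kind used by Buchholz [4], Coquand and Hofmann [7] and Avigad [1]. Sato [22] combined such forcing with realizability to interpret $\Sigma^1_2\text{-AC}+\mathrm{BI}$ in $\mathrm T_0$.
- Our univalent model uses a many-sorted form of the cube category of [3], with universes inspired by bridge-discrete types [5]. Fixed points are found by external iteration, as in [2]. Uemura [27] earlier refuted propositional resizing for one impredicative universe.
- Indeterminates and their symmetries are used to model monotone induction in [25, 18].

**Organization.** *Section 2*: The fixed point principles and second-order arithmetic. *Section 3*: Non-monotone induction, forcing and the lower bound. *Section 4*: A univalent model without resizing. *Section 5*: The exact strength in explicit mathematics. *Section 6*: Conclusion and open questions.

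## 2 Foundations and Fixed Point Principles

By UF we mean intensional Martin-Löf type theory with $+$, $\Pi$, $\Sigma$, identity types, $\mathbf 0$, $\mathbf 1$, $\mathbb N$ and univalent universes $\mathcal U_0,\mathcal U_1,\dots$ closed under propositional truncation. As in [11], truncation need not have a judgemental computation rule.

We use the notation of [10]. Thus $\Omega_{\mathcal V}$ is the type of propositions in $\mathcal V$, its subtype of $\neg\neg$-stable propositions is $\Omega^{\neg\neg}_{\mathcal V}$, and $\mathcal P_{\mathcal V}(X)$ is $X\to\Omega_{\mathcal V}$. A $\mathcal V$-sup-lattice has suprema of all families indexed by types in $\mathcal V$, and a $\mathcal V$-dcpo has suprema of the directed ones.

*Propositional resizing* from $\mathcal U$ to $\mathcal V$ says that each proposition in $\mathcal U$ is equivalent to a type in $\mathcal V$. The axioms of *$\Omega$-resizing* and *$\Omega_{\neg\neg}$-resizing* say this of $\Omega_{\mathcal U}$ and $\Omega^{\neg\neg}_{\mathcal U}$, respectively.

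### 2.1 Tame Posets

**Definition 2.1 (Tame).** A poset is *$\mathcal V$-tame* if it is equipped with an injection into $\mathcal P_{\mathcal V}(X)$ for some $X:\mathcal V$. Its carrier and order may lie in any universes.

**Examples 2.2.**

1. Every subposet of $\mathcal P_{\mathcal V}(X)$ with $X:\mathcal V$ is tame. This includes the lattices from which resizing is derived in [10, Section 4].
2. A sup-lattice with a small basis [21] is tame: send an element to the set of basis elements below it.

**Definition 2.3 (Fixed point principles).**

1. $\mathrm{LFP}_{\mathcal V}$: every monotone endomap of $\mathcal P_{\mathcal V}(\mathbb N)$ has a least fixed point.
2. $\mathrm{Tarski}_{\mathcal V}$: the same holds for every $\mathcal V$-tame $\mathcal V$-sup-lattice.
3. $\mathrm{Pataraia}_{\mathcal V}$: the same holds for every $\mathcal V$-tame $\mathcal V$-dcpo with a least element.

Each principle implies the preceding one.

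**Remark 2.4.** Tameness cannot simply be dropped. Under excluded middle, the ordinals in $\mathcal V$ form a $\mathcal V$-sup-lattice [11] on which the successor map is monotone and has no fixed point.

### 2.2 Second-Order Arithmetic

Formulas are built from $s=t$, $s<t$, $t\in X$ and $\bot$ using $\wedge$, $\to$, $\forall n$, $\forall X$ and $\exists X$. A formula is *negative* if it does not use $\exists X$. Disjunction, $\exists n$ and the classical set quantifier $\exists^cX$ are always abbreviations, defined by de Morgan's laws. Classical theories are formulated with negative formulas.

Equality of sets is extensional. We put $X_n=\{k\mid\langle n,k\rangle\in X\}$, for a bijective pairing function. A $\Pi^1_1$ formula has the form $\forall X\,\theta$ with $\theta$ arithmetical. A formula is *simple* if it is built from arithmetical and $\Pi^1_1$ formulas using $\wedge$, $\to$ and $\forall n$.

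Given a set $\prec$ of pairs, a formula $\varphi$ is *progressive* if $\forall n\,((\forall m\prec n\ \varphi(m))\to\varphi(n))$. The formula $\mathrm{TI}(\prec,\varphi)$ says that if $\varphi$ is progressive then $\forall n\,\varphi(n)$. We write $\mathrm{WF}(\prec)$ for $\forall X\,\mathrm{TI}(\prec,n\in X)$. *Bar induction* BI is the scheme $\mathrm{WF}(\prec)\to\mathrm{TI}(\prec,\varphi)$. The theory $\Pi^1_2\text{-CA}$ has $\Pi^1_2$-comprehension and induction for all formulas.

We use three standard facts from [24, Sections V.1, VI.2 and VII.1].

- *Normal form.* Over $\mathrm{ACA}_0$, a $\Pi^1_1$ formula $\forall X\,\theta$ is equivalent to the well-foundedness of a tree arithmetical in the parameters, and a path through the tree yields a counterexample $X$. In particular there is a universal $\Pi^1_1$ formula $\sigma(p,Y)$, where $p$ is a set.
- *Kondo's theorem.* For each $\Pi^1_1$ formula $\psi(Y)$ there is a $\Pi^1_1$ formula $\psi^*(Y)$ such that, provably in $\Pi^1_1\text{-CA}_0$, it implies $\psi$, has at most one solution, and has a solution if $\psi$ does.
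- *Hyperjumps.* In a model of $\Pi^1_1\text{-CA}_0$, a nonempty family of sets closed under join, Turing reducibility and hyperjump is again a model of $\Pi^1_1\text{-CA}_0$, and $\Pi^1_1$ formulas are absolute for it.

## 3 From Fixed Points to Comprehension

We isolate an intuitionistic theory that can be interpreted both in type theory and in explicit mathematics (Section 3.1). It supports non-monotone induction (Section 3.2), which lets us force classical $\Pi^1_2$-comprehension (Section 3.3). We draw the consequences for UF in Section 3.4.

### 3.1 An Auxiliary Theory

**Definition 3.1 (Local formula, operation).** The *local* formulas are generated from the formulas $\exists Y\,\psi$, with $\psi$ in $\Pi^1_1$, by conjunction, universal quantification, and passing from $\varphi$ to $\chi\to\varphi$ for arbitrary $\chi$.

An *operation* $F$ is given by any formula $G(X,Y)$, possibly with parameters, such that $\forall X\,\exists!Y\,G(X,Y)$. We write $k\in F(X)$ for $\forall Y\,(G(X,Y)\to k\in Y)$.

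**Definition 3.2 ($\mathsf H_0$, $\mathsf H$, LI).** The intuitionistic theory $\mathsf H_0$ has the basic axioms of arithmetic, $\neg\neg$-stability of atomic formulas, induction for all formulas, and
$$\exists X\,\forall n\,(n\in X\leftrightarrow\psi(n))\qquad(\psi\text{ in }\Pi^1_1).$$
The theory $\mathsf H$ adds two schemes, for arbitrary formulas $\varphi$ and $G$:

- **(UC)** $\forall n\in S\ \exists!Y\,\varphi(n,Y)\to\exists Z\,\forall n\in S\ \exists Y\,(Y=Z_n\wedge\varphi(n,Y))$.
- **(Fix)** If $G$ defines an operation that is monotone for $\subseteq$, then $\exists X\,\exists Y\,(G(X,Y)\wedge X=Y)$.

The scheme **LI** is $\mathrm{WF}(\prec)\to\mathrm{TI}(\prec,\varphi)$ for local $\varphi$.

Negative formulas are stable, and they remain so if we allow $k\in F(X)$ as an atomic formula. Hence $\mathsf H_0$ proves the theorems of $\Pi^1_1\text{-CA}_0$. By iterating its comprehension axiom it proves comprehension for simple formulas. Below, we distinguish cases only when proving a stable statement or defining a set by simple comprehension.

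**Lemma 3.3.** *If $\psi(X,Y)$ is simple and $\Pi^1_1\text{-CA}_0$ proves the sentence $\forall X\,\exists^cY\,\psi$, then $\mathsf H_0$ proves $\forall X\,\exists Y\,\psi$.*

*Proof.* We claim that, for some $k$, the theory $\Pi^1_1\text{-CA}_0$ proves that $Y$ can be chosen recursive in the $k$-th hyperjump of $X$. Otherwise compactness gives a model with a set $X$ for which this fails for every standard $k$. The sets recursive in these hyperjumps form a submodel of $\Pi^1_1\text{-CA}_0$ for which $\psi$ is absolute. That submodel contains a solution $Y$, a contradiction.

In $\mathsf H_0$, form the $k$-th hyperjump of $X$ by comprehension. One more simple comprehension gives the solution with the least index relative to it. ∎

In the rest of this section, a *class* is a collection $A=\{Y\mid\sigma(p,Y)\}$, given by its index $p$. Every $\Pi^1_1$ formula defines a class, and classes are closed under binary unions. If $\theta$ is simple and does not mention $Y$, then $\{Y\mid\theta\}$ is a class, because we can use the set $\{0\mid\theta\}$ as a parameter. In each case the index is obtained from the parameters by simple comprehension. A class $A$ is *inhabited* if $\exists Y\,(Y\in A)$.

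**Lemma 3.4.** *The following hold in $\mathsf H_0$.*

1. *If the class with index $p$ is inhabited, then $\exists!Y\,\sigma^*(p,Y)$. We call this $Y$ its selected element.*
2. *For arithmetical $\theta$, we have $\exists X\,(\theta(X)\to\forall X'\,\theta(X'))$.*

*Proof.* For (1), apply Lemma 3.3 to $\sigma(X_0,X_1)\to\sigma^*(X_0,Y)$. For (2), apply it to "if the tree $X$ has a path, then $Y$ is one" and use the normal form. ∎

### 3.2 Non-Monotone Induction

The operation in the next lemma need not be monotone.

**Lemma 3.5 (Closure).** *In $\mathsf H$, for every operation $F$ there exist sets $I$ and $Z$ with*
$$F(I)\subseteq I\qquad\text{and}\qquad I=\bigcup_{y\in I}F(Z_y).$$

*Proof.* Read a set $R$ as the relation in which $x\preceq y$ means $x\in R_y$. Put $|R|=\{y\mid R_y\neq\emptyset\}$ and $R_{<y}=\{x\in R_y\mid y\notin R_x\}$. Call $R$ a *run* if it is a total preorder on $|R|$ with well-founded strict part, and
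$$R_y=R_{<y}\cup F(R_{<y})\qquad\text{for all }y\in|R|.$$
Let $R^+$ be the run obtained from $R$ by giving each $y\in F(|R|)\setminus|R|$ the section $|R|\cup F(|R|)$. For any set $S$, write $R\sqsubseteq S$ if $R_y=S_y$ for all $y\in|R|$. This implies $R\subseteq S$.

*Runs are comparable.* We show that any two runs satisfy
$$R=R'\quad\text{or}\quad R\neq R^+\sqsubseteq R'\quad\text{or}\quad R'\neq R'^+\sqsubseteq R.\tag{$*$}$$
Let $C$ consist of the $y\in|R|\cap|R'|$ such that $R_x=R'_x$ for all $x\in R_y$. It is an initial segment of both runs, and they agree on it.

If $C\ne|R|$, a minimal $y\in|R|\setminus C$ has $R_{<y}=C$. So the next level of $R$ is the nonempty set $F(C)\setminus C$, and each of its members has section $C\cup F(C)$. The same holds for $R'$ if $C\neq|R'|$. These cannot both happen, for then $y\in C$. This proves $(*)$. It follows that the union of a sequence of runs is a run extending each of them.

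*For each $S$ there is a largest run $R(S)\sqsubseteq S$.* Let $T^y$ have section $S_x$ at $x\in S_y$ and empty sections elsewhere, so that $T^y\sqsubseteq S$. Let $R(S)$ be the union of those $T^y$ that are runs. This set exists: UC collects the sets $F((T^y)_{<x})$, and with that parameter "$T^y$ is a run" is simple. If $R\sqsubseteq S$ is a run and $y\in|R|$, then $T^y$ is the restriction of $R$ to $R_y$, which is a run. Hence $R\sqsubseteq R(S)$.

*A monotone operation.* With $R=R(S)$, define
$$\Psi(S)=R^+\cup\{\langle y,k\rangle\mid y\notin|R^+|\text{ and }R^+\subseteq S\}.$$
Let $S\subseteq S'$ and $R'=R(S')$. We prove $\Psi(S)\subseteq\Psi(S')$ using $(*)$.

- If $R=R'$, this is immediate.
- Suppose $R\neq R^+\sqsubseteq R'$, so that $R^+\sqsubseteq S'$. If $R^+\subseteq S$, then $R^+_y\subseteq S_y\subseteq S'_y=R^+_y$ for all $y\in|R^+|$, contradicting the maximality of $R$. So $\Psi(S)=R^+\subseteq R'\subseteq\Psi(S')$.
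- Suppose $R'^+\sqsubseteq R$. Then $R'^+\subseteq S\subseteq S'$, so $\Psi(S')_y=\mathbb N$ for $y\notin|R'^+|$. For $y\in|R'^+|$, both $\Psi(S)_y$ and $\Psi(S')_y$ equal $R_y$.

By Fix, there is $S$ with $\Psi(S)=S$. For $R=R(S)$ we get $R^+\sqsubseteq\Psi(S)=S$, so $R^+=R$ by maximality. Thus $I=|R|$ satisfies $F(I)\subseteq I$. Finally, $y\in F(R_{<y})\subseteq I$ for each $y\in I$, so we may take $Z_y=R_{<y}$. ∎

### 3.3 Forcing

We work in $\mathsf H$. Our forcing conditions are classes, and a condition $A$ represents the assumption that $A$ is empty. For simple $\varphi$ and a fresh variable $Y$, write
$$[A]\varphi\quad\text{for}\quad\exists Y\,(Y\in A\vee\varphi).$$
This is preserved when $A$ is enlarged, and $[A]\bot$ says that $A$ is inhabited.

**Lemma 3.6.** *The following hold for simple formulas.*

1. *If $\varphi$, then $[A]\varphi$. If $[A]\varphi$ and $[A]\varphi'$ and $\varphi\wedge\varphi'\to\chi$, then $[A]\chi$.*
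2. *If $\forall n\,(\theta(n)\to[A]\varphi(n))$, then $[A]\forall n\,(\theta(n)\to\varphi(n))$.*

*Proof.* (1) For the first claim take $Y=\emptyset$. For the second, take the first witness if it lies in $A$, and the second witness otherwise.

(2) If $\theta(n)$, then $A\cup\{Y\mid\varphi(n)\}$ is inhabited. By UC there is $Z$ such that $Z_n$ is its selected element for all such $n$. Take $Y=Z_n$ for the least $n$ with $Z_n\in A$, and $Y=\emptyset$ if there is none. In the latter case $\theta(n)\to\varphi(n)$ holds for all $n$. ∎

**Definition 3.7 (Forcing).** For negative formulas, with $x$ of either sort, define
$$\begin{aligned}
A\Vdash\varphi&\iff[A]\varphi\qquad(\varphi\text{ atomic or }\bot),\\
A\Vdash\varphi\wedge\chi&\iff A\Vdash\varphi\text{ and }A\Vdash\chi,\\
A\Vdash\varphi\to\chi&\iff\forall B\supseteq A\ (B\Vdash\varphi\to B\Vdash\chi),\\
A\Vdash\forall x\,\varphi&\iff\forall x\ A\Vdash\varphi.
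\end{aligned}$$

By induction on $\varphi$, the formula $A\Vdash\varphi$ is equivalent to a local formula.

**Lemma 3.8.**

1. *For simple $\varphi$, we have $A\Vdash\varphi$ if and only if $[A]\varphi$. In particular, true simple formulas are forced.*
2. *The formulas forced by $A$ are closed under classical logic.*
3. *If $\theta$ is simple and $\theta$ implies $A\Vdash\varphi$, then $A\Vdash\theta\to\varphi$.*
4. *If a simple formula $\psi(Y)$ defines a class $K$ and $A\Vdash\exists^cY\,\psi$, then $A\cup K$ is inhabited.*

*Proof.* (1) We use induction on $\varphi$. Conjunction and $\forall n$ follow from Lemma 3.6. For $\forall X\,\theta$, instantiate $X$ as in Lemma 3.4(2) and use Lemma 3.6(1); the converse is immediate.

For implication, $[A](\varphi\to\chi)$ gives $A\Vdash\varphi\to\chi$ by Lemma 3.6(1). Conversely, suppose $A\Vdash\varphi\to\chi$ and put $B=A\cup\{Y\mid\neg\varphi\}$. Then $[B]\varphi$ holds, hence so does $[B]\chi$, and this is $[A](\varphi\to\chi)$.

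(2) The clauses are those of a Kripke model with constant domains. By induction, forcing persists to larger classes, and $A\Vdash\bot$ implies $A\Vdash\varphi$. So intuitionistic logic is sound. The equality axioms and the stability of atomic formulas are forced by (1), and they give classical logic for negative formulas.

(3) We use induction on $\varphi$, for all $A$. The atomic case follows from (1) and Lemma 3.6(2). The cases of $\wedge$ and $\forall$ follow from the induction hypothesis and (2). Let $\varphi$ be $\varphi_1\to\varphi_2$, and let $B\supseteq A$ force $\theta$ and $\varphi_1$. Then $\theta$ implies $B\Vdash\varphi_2$. By induction $B\Vdash\theta\to\varphi_2$, so $B\Vdash\varphi_2$.

(4) Each set $Y$ witnesses $[A\cup K]\neg\psi(Y)$. So $A\cup K$ forces $\forall Y\,\neg\psi$, and therefore forces $\bot$. ∎

**Proposition 3.9.** *Provably in $\mathsf H$, every class forces each axiom of $\Pi^1_2\text{-CA}$.*

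*Proof.* The basic axioms are forced by Lemma 3.8(1). So is $\Pi^1_1$-comprehension, since the required set exists and its defining property is simple. Induction for $\varphi(n)$ follows from induction for $B\Vdash\varphi(n)$. Thus all theorems of $\Pi^1_1\text{-CA}_0$ are both true and forced.

It remains to force comprehension for $\exists^cY\,\psi(n,Y)$, where $\psi$ is $\Pi^1_1$ with parameters. By Kondo's theorem, and by replacing each witness $Y$ with $\{0\}\cup(Y+1)$, we may assume that witnesses are provably unique and nonempty.

Call $Z$ a *table*, written $\mathrm{Tab}(Z)$, if $\forall n\,(Z_n=\emptyset\vee\psi(n,Z_n))$. This is equivalent to a $\Pi^1_1$ formula. By uniqueness of witnesses, a union of a sequence of tables is a table. If $Z$ is the largest table, then $\{n\mid Z_n\neq\emptyset\}$ is the required set. So it suffices to show that a class $A$ forcing "there is no largest table" is inhabited.

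For each $Z$, consider the class
$$K_Z=\{Y\mid\neg\mathrm{Tab}(Z)\}\cup\{Y\mid\mathrm{Tab}(Y)\wedge Y\not\subseteq Z\}.$$
By Lemma 3.8(2) and (4), the class $A\cup K_Z$ is inhabited. Let $E(Z)$ be its selected element. Define an operation by $F(Z)=E(Z)$ if $E(Z)$ is a table, and $F(Z)=\emptyset$ otherwise.

Every value of $F$ is a table, so Lemma 3.5 gives a table $I$ with $F(I)\subseteq I$. If $E(I)\in K_I$, then $E(I)$ is a table and $F(I)=E(I)\not\subseteq I$, which is impossible. Hence $E(I)\in A$. ∎

**Proposition 3.10.** *Provably in $\mathsf H+\mathrm{LI}$, every class forces each instance of* BI.

*Proof.* Given $\prec$, let $\prec'$ be $\prec$ if $\mathrm{WF}(\prec)$, and empty otherwise. Then $\mathrm{WF}(\prec')$ holds. The simple formula $\mathrm{WF}(\prec)\to{\prec}={\prec'}$ is true and hence forced. So it suffices to force $\mathrm{TI}(\prec',\varphi)$.

Let $B$ force that $\varphi$ is progressive for $\prec'$. If $B\Vdash\varphi(m)$ for all $m\prec'n$, then $B\Vdash\forall m\prec'n\ \varphi(m)$ by Lemma 3.8(3), and so $B\Vdash\varphi(n)$. By LI, we get $B\Vdash\varphi(n)$ for all $n$. ∎

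**Corollary 3.11.** *Let $\psi$ be $\Pi^1_1$. If $\Pi^1_2\text{-CA}+\mathrm{BI}$ proves $\forall X\,\exists^cY\,\psi$, then $\mathsf H+\mathrm{LI}$ proves $\forall X\,\exists Y\,\psi$. The same holds with* BI *and* LI *both omitted.*

*Proof.* The empty class forces the given theorem. Now apply Lemma 3.8(4). ∎

Lemma 3.3 was used for only two fixed formulas, so this translation of proofs is primitive recursive.

### 3.4 Reductions to Type Theory

**Theorem 3.12.** *For every universe $\mathcal V$:*

(i) *$\mathrm{UF}+\mathrm{LFP}_{\mathcal V}$ proves the consistency of $\Pi^1_2\text{-CA}$.*

(ii) *$\mathrm{UF}+\mathrm{Tarski}_{\mathcal V}$ proves the consistency of $\Pi^1_2\text{-CA}+\mathrm{BI}$.*

*Proof.* Interpret sets in the type $\mathbb N\to\Omega^{\neg\neg}_{\mathcal V}$ and $\exists$ by truncated sums. Extensionally equal sets are then identical. Recursion on codes of formulas defines satisfaction, with values in $\Omega_{\mathcal V^+}$, and intuitionistic logic is sound for it. By Corollary 3.11 it suffices to verify $\mathsf H$ for (i), and also LI for (ii).

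*The theory $\mathsf H_0$.* Stability, the basic axioms and induction are clear. Arithmetical formulas denote stable propositions in $\mathcal V$, so arithmetical comprehension holds. Given $\prec$, let $W$ be the least fixed point of
$$\Gamma(S)=\{n\mid\forall m\prec n\ \neg\neg(m\in S)\}$$
on $\mathcal P_{\mathcal V}(\mathbb N)$. Every fixed point of $\Gamma$ is stable and progressive.

If $X$ is stable and progressive, then $\Gamma(X)\subseteq X$. A fixed point of $S\mapsto\Gamma(S)\cap X$ is then a fixed point of $\Gamma$ contained in $X$, and so $W\subseteq X$. Thus $\mathrm{WF}(\prec)$ is equivalent to $\forall n\,(n\in W)$, which is a stable proposition in $\mathcal V$. Since $W$ is a function of $\prec$, the normal form gives $\Pi^1_1$-comprehension.

*The scheme* UC. Unique choice gives a set $Y(n,s)$ for each $n$ and each proof $s$ of $n\in S$. Put $Z=\{\langle n,k\rangle\mid\Pi_{s:\,n\in S}\ k\in Y(n,s)\}$.

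*The scheme* Fix. By unique choice, a monotone operation is a monotone function $F$ on stable sets. A fixed point of $S\mapsto F(\{n\mid\neg\neg(n\in S)\})$ is stable, and hence is a fixed point of $F$.

*The scheme* LI. We first show that every local $\varphi$ satisfies
$$(P\to\varphi)\to(\neg\neg P\to\varphi)\qquad\text{for all }P:\Omega_{\mathcal V}.\tag{$\dagger$}$$
This property is preserved by the three ways of building local formulas, so let $\varphi$ be $\exists Y\,\psi$ with $\psi$ in $\Pi^1_1$. Given $P\to\varphi$, Lemma 3.4(1) and unique choice give a solution $y(p)$ for each $p:P$. Put $Y=\{k\mid\Pi_{p:P}\ k\in y(p)\}$. If $p:P$, then $Y=y(p)$, so $P$ implies $\psi(Y)$. As $\psi$ is stable, $\neg\neg P$ implies it too.

Now suppose $\mathrm{WF}(\prec)$, and let $\varphi$ be local and progressive. The poset
$$L=\{S:\mathcal P_{\mathcal V}(\mathbb N)\mid\forall n\in S\ \varphi(n)\}$$
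is a tame $\mathcal V$-sup-lattice. If $S\in L$ and $n\in\Gamma(S)$, then $(\dagger)$ gives $\varphi(m)$ for all $m\prec n$, and hence $\varphi(n)$. So $\Gamma$ restricts to $L$, and by $\mathrm{Tarski}_{\mathcal V}$ it has a fixed point $S\in L$. This $S$ is stable and progressive, so $S=\mathbb N$. Therefore $\forall n\,\varphi(n)$. ∎

Univalence was used only through function extensionality and propositional extensionality.

**Corollary 3.13.** *No recursively axiomatized extension of* UF *whose consistency is provable in $\Pi^1_2\text{-CA}$ proves $\mathrm{LFP}_{\mathcal V}$.*

*Proof.* By Corollary 3.11 and the interpretation above, such an extension would prove its own consistency. ∎

This applies to UF itself, even with W-types. Rathjen [19] shows, using cubical sets, that univalence does not increase the strength of Martin-Löf type theory, whose consistency is provable in $\Pi^1_2\text{-CA}$. The constructive cubical models also interpret propositional truncation [6].

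## 4 Fixed Points Without Resizing

In this section we work in ZFC with sufficiently large inaccessible cardinals $\kappa_0<\kappa_1<\cdots$. We use Shulman's theorem [23, Section 11] in the following form.

Simplicial presheaves on a small category, with the injective model structure, interpret Martin-Löf type theory with propositional resizing and with univalent universes $\mathcal V_n$ classifying the families of $\kappa_n$-small spaces. The type formers compute the corresponding constructions in the presheaf $\infty$-topos.

By resizing, each $\mathcal V_n$ is closed under propositional truncation. We obtain our model by shrinking these universes.

### 4.1 Invariant Families

Fix a countably infinite set of *names* of each *sort* $n\in\mathbb N$. Let $\mathcal C$ be the category whose objects are finite sets of names. A morphism $J\to I$ is a function $I\to J\sqcup\{0,1\}$ that is injective and sort-preserving on the preimage of $J$. Composition is substitution. The object $\emptyset$ is terminal, and it has a morphism to every object. We write $\mathrm yI$ for the representable presheaf on $I$.

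A family $X$ over a presheaf $\Gamma$ has a space $X(\gamma)$ for each $\gamma\in\Gamma(I)$, with restriction maps $X(\gamma)\to X(\gamma w)$ for $w:J\to I$.

**Definition 4.1 ($W_n$, $n$-invariant).** Let $W_n$ consist of the morphisms that are bijections on the names of sort less than $n$ and send no name of sort $n$ to $0$ or $1$. A family is *$n$-invariant* if all its restriction maps along $W_n$ are equivalences. We write $\mathrm{Inv}_n(I)$ for the $\infty$-category of $n$-invariant families over $\mathrm yI$.

Since $W_{n+1}\subseteq W_n$, an $n$-invariant family is $(n+1)$-invariant.

**Lemma 4.2.** *For $w:J\to I$ in $W_n$, the functor $w^*:\mathrm{Inv}_n(I)\to\mathrm{Inv}_n(J)$ is fully faithful. If $w\in W_{n+1}$, then it is an equivalence.*

*Proof.* Families over $\mathrm yI$ are presheaves on $\mathcal C/I$. This category is the product of three slices, for the sorts below, equal to and above $n$. Let $Q$ be the poset $0<*>1$. Define
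$$\rho_I:\mathcal C/I\to(\mathcal C_{<n}/I_{<n})\times Q^{I_n}$$
by keeping the first component, recording whether each name of sort $n$ goes to $0$, to $1$ or to a name, and forgetting the third component.

The functor $\rho_I$ has a fully faithful right adjoint. In sort $n$ it makes the recorded substitutions and keeps the remaining names, and in higher sorts it takes the identity of $I_{>n}$. The unit lies in $W_n$, and $\rho_I$ inverts $W_n$. Hence $\rho_I^*$ identifies presheaves on the codomain of $\rho_I$ with $\mathrm{Inv}_n(I)$.

Under this identification, $w^*$ is restriction along the product of an isomorphism and a projection $Q^{J_n}\to Q^{I_n}$. The projection has a fully faithful right adjoint, which inserts $*$ in the missing coordinates, so the restriction is fully faithful. If $w\in W_{n+1}$, the projection is an isomorphism. ∎

**Lemma 4.3.** *The $n$-invariant families include the constant ones, and are closed under $+$, $\Sigma$, $\Pi$, identity types and propositional truncation.*

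*Proof.* All these constructions except $\Pi$ are computed pointwise. For $\gamma\in\Gamma(I)$, the space $(\Pi_AB)(\gamma)$ is the space of sections of $\gamma^*(\Sigma_AB)\to\gamma^*A$, which is a morphism of $\mathrm{Inv}_n(I)$. Restriction along $w\in W_n$ is induced by $w^*$, so it is an equivalence by Lemma 4.2. ∎

Let $\mathcal U_n\subseteq\mathcal V_n$ be the subpresheaf whose value at $I$ is the union of the components that classify $n$-invariant families.

**Proposition 4.4.** *With the universes $\mathcal U_n$, we obtain a model of* UF.

*Proof.* The inclusion $\mathcal U_n\to\mathcal V_n$ is a fibration, because trivial cofibrations are pointwise surjective on components. It is also an embedding, so $\mathcal U_n$ is univalent. A code lies in $\mathcal U_n$ exactly when its family is $n$-invariant. By Lemma 4.3, the operations on codes therefore restrict to the new universes, and their equations are inherited. Finally, $\mathcal U_n$ is $\kappa_{n+1}$-small, and it is $(n+1)$-invariant by Lemma 4.2. So it has a code in $\mathcal U_{n+1}$. ∎

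### 4.2 Properties of the Model

**Theorem 4.5.** *For every $n$, the model validates:*

(i) *$\mathrm{Pataraia}_{\mathcal U_n}$, and hence $\mathrm{Tarski}_{\mathcal U_n}$;*

(ii) *the negation of propositional resizing from $\mathcal U_m$ to $\mathcal U_n$, for all $m>n$;*

(iii) *the negations of $\Omega$-resizing and $\Omega_{\neg\neg}$-resizing from $\mathcal U_m$ to $\mathcal U_n$, for all $m\geq n$.*

*Proof.* (i) Having a least fixed point is a proposition, and a family of propositions has a section as soon as all its values are nonempty. So we may work over a representable $\mathrm yI$. Suppose given there a pointed $\mathcal U_n$-dcpo $D$, a monotone map $f$ and an injection $D\to\mathcal P_{\mathcal U_n}(X)$ with $X:\mathcal U_n$.

The sections of $D$, up to homotopy, inject into the set of subobjects of $X$. There are fewer than $\kappa_n$ of these, because $\mathcal C/I$ is countable and the values of $X$ are $\kappa_n$-small.

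Define sections $x_\alpha$ for $\alpha<\kappa_n$ by
$$x_0=\bot,\qquad x_{\alpha+1}=f(x_\alpha),\qquad x_\lambda=\bigvee_{\alpha<\lambda}x_\alpha.$$
By induction they form an increasing chain. The supremum at a limit $\lambda$ exists because the constant family $\lambda$ lies in $\mathcal U_n$ and the chain is internally directed. By cardinality, $f(x_\alpha)=x_\alpha$ for some $\alpha$.

If $w:J\to I$ and $y$ is a fixed point over $\mathrm yJ$, then $w^*x_\beta\sqsubseteq y$ for all $\beta$, by induction. So $x_\alpha$ is internally the least fixed point.

For (ii) and (iii), note that a closed type with no global section is empty at $\emptyset$, and hence everywhere. So it suffices to show that the axioms are not valid.

For a name $i$ of sort $k$, let $(i=0)$ be the proposition over $\mathrm y\{i\}$ that holds at the morphisms sending $i$ to $0$. It is $k$-invariant. It is the negation of the analogous proposition $(i=1)$, and is therefore stable.

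(ii) Take $i$ of sort $m$. The morphism $\emptyset\to\{i\}$ with $i\mapsto0$ lies in $W_n$. The proposition $(i=0)$ holds at this morphism but not at the identity. So it is not $n$-invariant and has no equivalent in $\mathcal U_n$.

(iii) Take $i$ of sort $n$, so that $\{i\}\to\emptyset$ lies in $W_n$. Both $\Omega_{\mathcal U_m}$ and $\Omega^{\neg\neg}_{\mathcal U_m}$ have two elements at $\emptyset$. At $\{i\}$ they have the third element $(i=0)$. So neither type is $n$-invariant. ∎

By [10], a nontrivial small dcpo yields $\Omega_{\neg\neg}$-resizing. Thus no universe of the model contains one.

## 5 Fixed Points in Explicit Mathematics

We recall Feferman's theory $\mathrm T_0$ [12], taken with classical logic; its axioms are listed in [19, Section 2]. Its objects form a partial combinatory algebra with pairing, numerals and definition by cases. Some objects are *classifications*, which have members. They are provided by the following axioms.

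- There is a classification $\mathbf N$ of numbers, with induction for all formulas.
- *Elementary comprehension.* A constant $\mathbf c_n$ forms $\{x\mid\varphi_n\}$ from the parameters of $\varphi_n$. Here $\varphi_n$ quantifies only over objects and uses its classification parameters only to the right of membership.
- *Join.* If $fx$ is a classification for every $x\in A$, then $\mathbf j(A,f)$ is the classification $\{(x,y)\mid x\in A,\ y\in fx\}$.
- *Inductive generation.* The classification $\mathbf i(A,B)$ is the accessible part of the relation $B$ on $A$, with induction for all formulas.

The axiom UMID concerns a new constant $\mathbf{lfp}$. It says that if $f$ maps classifications to classifications and is monotone for inclusion, then $\mathbf{lfp}(f)$ is a least classification $X$ with $fX\subseteq X$. We interpret second-order arithmetic by letting sets range over the subclassifications of $\mathbf N$.

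**Theorem 5.1.** *The theories $\mathrm T_0+\mathrm{UMID}$ and $\Pi^1_2\text{-CA}+\mathrm{BI}$ prove the same $\Pi^1_3$ sentences. In particular, they are equiconsistent.*

The two directions are Propositions 5.2 and 5.5. The first needs fixed points only for sets of numbers, so the theorem also holds for $\mathrm{UMID}_{\mathbb N}$.

### 5.1 The Lower Bound

**Proposition 5.2.** *Every $\Pi^1_3$ theorem of $\Pi^1_2\text{-CA}+\mathrm{BI}$ is provable in $\mathrm T_0+\mathrm{UMID}$.*

*Proof.* We use realizability in the combinatory algebra.

- Every object realizes a true atomic formula, and none realizes a false one.
- A realizer of a conjunction is a pair of realizers.
- A realizer of $\varphi\to\chi$ sends realizers of $\varphi$ to realizers of $\chi$.
- A realizer of $\forall x\,\varphi$ sends each number, or each subclassification of $\mathbf N$, to a realizer of the corresponding instance.
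- A realizer of $\exists X\,\varphi$ is a subclassification $X$ of $\mathbf N$ paired with a realizer of $\varphi(X)$.

As usual, intuitionistic logic and induction are realized. By induction on formulas, a negative formula is realized exactly when it is true, and then by a fixed closed term. By Corollary 3.11, it remains to realize the other axioms of $\mathsf H+\mathrm{LI}$.

*Comprehension.* Elementary comprehension gives arithmetical comprehension, uniformly in the parameters. Write a $\Pi^1_1$ formula as $\mathrm{WF}(\prec_n)$ and apply inductive generation to the disjoint sum of the relations $\prec_n$. Then $\mathrm{WF}(\prec_n)$ holds exactly when the whole $n$-th summand is accessible, which is an elementary condition.

*The scheme* UC. A realizer of the premise computes, for each $n\in S$, a classification $Y$ and a realizer of $\varphi(n,Y)$. Join and elementary comprehension then compute $Z$.

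*The scheme* Fix. A realizer of the premise computes an $f$ that is monotone on subclassifications of $\mathbf N$, together with realizers of $G(X,fX)$. Let $g=\lambda X.f(X\cap\mathbf N)$ and $I=\mathbf{lfp}(g)$. From $gI\subseteq I$ we get $g(gI)\subseteq gI$, and hence $I\subseteq gI$. So $X=I\cap\mathbf N$ and $Y=fX$ are the required witnesses.

*The scheme* LI. If $\mathrm{WF}(\prec)$, then every number is accessible. Given a realizer $g$ of the progressiveness of $\varphi$, the recursion theorem computes $h$ with $hn\simeq g\,n\,(\lambda m.\lambda u.\,hm)$. By induction on the accessible part, $hn$ is defined and realizes $\varphi(n)$ for every $n$. ∎

### 5.2 The Upper Bound

We work in Kripke–Platek set theory with infinity, full $\in$-induction and $\Sigma_1$-separation. This theory proves the same sentences of second-order arithmetic as $\Pi^1_2\text{-CA}+\mathrm{BI}$ [16].

In this theory, the transfinite iteration from $\emptyset$ of a monotone $\Sigma_1$ function on the subsets of a set of numbers reaches a fixed point. Indeed, the union of the stages is a set by $\Sigma_1$-separation, and it equals one of the stages by $\Sigma$-collection.

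**Objects.** Take countably infinitely many *blank atoms* and, for each $r\subseteq\omega$, countably infinitely many *atoms with label $r$*. Let $M$ be the class of finite binary trees whose leaves are numbers or atoms. A *permutation* moves finitely many atoms and need not preserve labels. Permutations act on $M$.

We make $M$ a combinatory algebra by the usual inductive definition of application [12]. The constants are distinct trees without atoms. A combinator stores its arguments in a tagged tuple until it has enough of them to apply its defining equation. The constants $\mathbf c_n,\mathbf j,\mathbf i,\mathbf{lfp}$ and one further constant $\mathbf q$ just attach distinct tags to their arguments.

Application is given by finite computations. It commutes with permutations, and every atom of $fx$ occurs in $f$ or in $x$.

**Supported classes.** For $t\in M$, let $M_t$ be the set of trees whose atoms are blank or occur in $t$. Every tree can be moved into $M_t$ by a permutation that fixes $t$ and finitely many given elements of $M_t$.

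Let $\mathrm{tp}(t,x)\in\omega$ code the pair $(t,x)$ with its atoms renamed in order of first occurrence and their labels forgotten. Then $\mathrm{tp}(t,x)=\mathrm{tp}(t,y)$ exactly when some permutation fixing $t$ sends $x$ to $y$. Put
$$O_t=\{\mathrm{tp}(t,x)\mid x\in M_t\},\qquad\mathrm{Ext}(t,r)=\{x\in M\mid\mathrm{tp}(t,x)\in r\}.$$

We call the classes $\mathrm{Ext}(t,r)$ *$t$-supported*. They are exactly the classes that meet $M_t$ in a set and are invariant under the permutations fixing $t$. Each has a unique code $r\subseteq O_t$, and we handle them through these codes.

We have $\pi\,\mathrm{Ext}(t,r)=\mathrm{Ext}(\pi t,r)$ for every permutation $\pi$. Since witnesses can be moved into $M_t$, this set is an elementary substructure of $M$ with respect to application and any $t$-supported classes.

**Definition 5.3 (Names).** The relation "$t$ *names* $X$", where $X$ is $t$-supported, is generated by the following rules.

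1. $\mathbf N$ names $\omega$.
2. Let $t=\mathbf c_n(\vec b,t_1,\dots,t_k)$, where each $t_i$ names $X_i$. Then $t$ names the $t$-supported class whose trace on $M_t$ is defined over $M_t$ by $\varphi_n(x,\vec b,X_1,\dots,X_k)$.
3. Let $t=\mathbf i(a,b)$, where $a$ names $A$ and $b$ names $B$. Put $\mathrm{tp}(t,y)\prec\mathrm{tp}(t,x)$ whenever $(y,x)\in B$. Then $t$ names $\mathrm{Ext}(t,r)$, where $r$ is the accessible part of $\prec$ on $\{\mathrm{tp}(t,x)\mid x\in A\}$.
4. Let $t=\mathbf j(a,f)$, where $a$ names $A$ and $fx$ names $Y_x$ for each $x\in A\cap M_t$. Then $t$ names $\mathrm{Ext}(t,r)$, where
$$r=\{\mathrm{tp}(t,(x,y))\mid x\in A\cap M_t,\ y\in Y_x\cap M_t\}.$$
5. If $\alpha$ is an atom with label $r$, then $\mathbf q(\alpha,f)$ names $\mathrm{Ext}(f,r)$.
6. Let $(r_\xi)_{\xi\le\delta+1}$ be subsets of $O_f$, with $r_0=\emptyset$, with unions at limits, and with $\delta$ least such that $r_{\delta+1}=r_\delta$. Suppose that for each $\xi\le\delta$ there is an atom $\alpha$ with label $r_\xi$, not occurring in $f$, such that $f(\mathbf q(\alpha,f))$ names $\mathrm{Ext}(f,r_{\xi+1})$. Then $\mathbf{lfp}(f)$ names $\mathrm{Ext}(f,r_\delta)$.

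Each rule has a set of premises and a $\Sigma_1$ side condition. In rule 3, the accessible part exists by the iteration above and is certified by a rank function.

A derivation is a set of judgements with ordinal ranks, each following by a rule from judgements of smaller rank. Thus naming is $\Sigma_1$, it is closed under the rules by $\Sigma$-collection, and we may argue by induction on derivations.

Say that a permutation *respects* $t$ if it preserves the labels of the labelled atoms in $t$. It may send blank atoms anywhere.

**Lemma 5.4.** *If $t$ names $X$ and $\pi$ respects $t$, then $\pi t$ names $\pi X$ and no other class. Moreover, in rule 4, the tree $fx$ names a class $Y_x$ for every $x\in A$, and $t$ names $\{(x,y)\mid x\in A,\ y\in Y_x\}$.*

*Proof.* We use induction on the derivation. The tag of $t$ determines the only rule that can apply to $t$ or $\pi t$. Rules 1, 3 and 5 produce the same code for $\pi t$ as for $t$. So does rule 2, because the action of $\pi$ on the atoms of $t$ extends to an isomorphism $M_t\cong M_{\pi t}$.

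*Rule 4.* Write $x\in A$ as $\tau x_0$, where $x_0\in A\cap M_t$ and $\tau$ fixes $t$. Every labelled atom of $fx_0$ occurs in $t$, so both $\tau$ and $\pi\tau$ respect $fx_0$. By induction, $fx$ names exactly $Y_x:=\tau Y_{x_0}$, and $(\pi f)(\pi x)$ names exactly $\pi Y_x$.

Applying this to permutations that fix $t$ shows that $J=\{(x,y)\mid x\in A,\ y\in Y_x\}$ is invariant under them. Hence $X=J$. Since $\pi a$ names exactly $\pi A$, rule 4 applies to $\pi t$, and its only possible result is $\pi J$.

*Rule 6.* Fix $\xi\leq\delta$ with its atom $\alpha$. Let $\beta$ be any atom with label $r_\xi$ that does not occur in $\pi f$. Some permutation agrees with $\pi$ on $f$ and sends $\alpha$ to $\beta$, and it respects $f(\mathbf q(\alpha,f))$. By induction, $(\pi f)(\mathbf q(\beta,\pi f))$ names exactly $\mathrm{Ext}(\pi f,r_{\xi+1})$.

So the same sequence $(r_\xi)$ satisfies rule 6 for $\pi f$. By induction on $\xi$, it is the only sequence that does. ∎

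**Proposition 5.5.** *Every sentence of second-order arithmetic provable in $\mathrm T_0+\mathrm{UMID}$ is provable in $\Pi^1_2\text{-CA}+\mathrm{BI}$.*

*Proof.* Interpret the objects as $M$ and the classifications as the trees that name a class. Membership is well defined by Lemma 5.4. The numbers are $\omega$, and by rule 5 the subclassifications of $\mathbf N$ give exactly the subsets of $\omega$. So it suffices to check the axioms.

Elementary comprehension holds because $M_t$ is an elementary substructure. Join holds by Lemma 5.4. In rule 3, invariance of $B$ shows that the $\prec$-predecessors of $\mathrm{tp}(t,x)$ are exactly the numbers $\mathrm{tp}(t,y)$ with $(y,x)\in B$. This gives the closure axiom of inductive generation. Its induction scheme follows by induction on ranks.

For UMID, let $f$ map names to names monotonically. Given $r\subseteq O_f$, take distinct atoms $\alpha,\beta$ with label $r$ that do not occur in $f$. Both $\mathbf q(\alpha,f)$ and $\mathbf q(\beta,f)$ name $\mathrm{Ext}(f,r)$. By monotonicity, their images under $f$ name the same class $X$.

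This class is invariant under the permutations fixing $(f,\alpha)$, and under those fixing $(f,\beta)$. Together these generate all permutations fixing $f$. Indeed, the only missing transposition is $(\alpha\,\beta)$, which equals $(\alpha\,\gamma)(\beta\,\gamma)(\alpha\,\gamma)$ for a fresh atom $\gamma$. Hence $X=\mathrm{Ext}(f,\Phi(r))$ for a unique $\Phi(r)\subseteq O_f$.

The function $\Phi$ is $\Sigma_1$ and monotone, so its iteration $(r_\xi)$ reaches a fixed point $r_\delta$. By rule 6, the tree $\mathbf{lfp}(f)$ names $\mathrm{Ext}(f,r_\delta)$, and by monotonicity $f(\mathbf{lfp}(f))$ names the same class. Finally, if $Y$ is a classification with $fY\subseteq Y$, then $\mathrm{Ext}(f,r_\xi)\subseteq Y$ for all $\xi$, by induction and monotonicity. ∎

## 6 Conclusion

Firstly, we showed that Tarski's least fixed point theorem proves the consistency of $\Pi^1_2\text{-CA}+\mathrm{BI}$, so that neither it nor Pataraia's theorem has a predicative proof in univalent foundations.

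Secondly, we showed that for tame posets these theorems imply none of the resizing axioms of Section 2. They thus differ from the principles in [10], which yield resizing already for tame lattices.

Thirdly, we determined the strength of uniform monotone inductive definitions over classical $\mathrm T_0$.

We have not determined the exact strength of UF with Tarski's theorem in every universe, nor whether the classically false versions without tameness are refutable in UF. Our results also leave open the strength of the non-uniform theory $\mathrm T_0+\mathrm{MID}$ and of intuitionistic $\mathrm T_0+\mathrm{UMID}$. For the latter, the obstacle is that our realizer of LI uses classical logic to pass from well-foundedness for stable sets to accessibility.
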